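\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} (#2)}
\allowdisplaybreaks
\begin{document}

\title{Sharp Regularity Conditions for the Semigroup of Jump Diffusions with State-Dependent Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
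We study possibly degenerate jump diffusions whose jump intensity depends on the position. Bally, Goreac and Rabiet bounded the first $q$ derivatives of the semigroup when the jumps have finite variation and the logarithmic derivatives of the intensity have enough moments. We remove both restrictions. Let $I_k$ be the Fisher information of the intensity of the jumps of size $2^{-k}$. The semigroup is bounded on $W^{q,\infty}$, with an explicit norm estimate, as soon as $\sum_k2^{-k}\sqrt{I_k}$ and a series measuring asymmetry converge. Neither series can be allowed to diverge, however slowly. In particular, Oleinik's estimate for degenerate diffusions does not extend to all symmetric L\'evy kernels with smooth coefficients. We prove that its H\"older--Zygmund version does.
\end{abstract}

\section{Introduction}

We study the propagation of smoothness by the transition operators $\cP_{s,t}f(x)=\E[f(X_t)]$ of the system in $\R^d$
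\begin{equation}\label{sde}
\begin{aligned}
X_t=x&+\int_s^t\sigma(r,X_r)\,dW_r+\int_s^tb(r,X_r)\,dr\\
&+\int_s^t\!\int_{E_0\times\R_+}c(r,z,X_{r-})1_{\{u\le\gamma(r,z,X_{r-})\}}N_\mu(dr,dz,du)\\
&+\int_s^t\!\int_{(E\setminus E_0)\times\R_+}c(r,z,X_{r-})1_{\{u\le\gamma(r,z,X_{r-})\}}\widetilde N_\mu(dr,dz,du).
\end{aligned}
\end{equation}
In this equation,
\begin{itemize}
\item $N_\mu$ is a Poisson measure with intensity $dr\,\mu(dz)\,du$, where $\mu$ is $\sigma$-finite on $E$, and $\widetilde N_\mu$ is the compensated measure;
\item $W$ is an independent cylindrical Brownian motion on a separable $L^2$ space $H$;
\item $E_0$ carries jumps of finite variation, while $E\setminus E_0$ is divided into shells $E_1,E_2,\dots$, the jumps in $E_k$ having size at most $2^{-k}$.
\end{itemize}
No ellipticity is assumed. The question is whether
\begin{equation}\label{goal}
\|\cP_{s,t}f\|_{q,\infty}\le Q\|f\|_{q,\infty},
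\end{equation}
where $\|f\|_{q,\infty}$ is the sum of the uniform norms of the derivatives of order at most $q$.

If $\gamma$ does not depend on $x$, one differentiates the flow. For state-dependent $\gamma$, the main theorem of Bally, Goreac and Rabiet \cite[Theorem 15]{BGR} gives (\ref{goal}) under two restrictions. The jumps must have finite variation, that is $E=E_0$. The derivatives of $\ln\gamma$ must also have bounded moments of orders $1$ to $4q$ under $\gamma\,d\mu$, so that the total Fisher information $\int_E|\nabla\gamma|^2\gamma^{-1}d\mu$ is finite. This already fails when $\mu$ is infinite and $\gamma$ is a nonconstant function of $x$ alone.

Our first result (Theorem \ref{main}) removes both restrictions. Set
\begin{equation}\label{Im}
I_k=\sup_{t,x}\int_{E_k}\frac{|\nabla\gamma|^2}{\gamma}\,d\mu,\qquad m_k(t,x)=\int_{E_k}c\otimes\nabla\gamma\,d\mu .
\end{equation}
With $q$ derivatives of the coefficients, we prove (\ref{goal}) whenever
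\begin{equation}\label{cond}
\cI:=\sum_{k\ge1}2^{-k}\sqrt{I_k}<\infty,\qquad \cM:=\sup_{t,x}\sum_{k\ge1}|m_k(t,x)|<\infty .
\end{equation}
No logarithmic derivative is needed on $E_0$. The theorem covers symmetric jumps of every order below two, with singular $\mu$ and vanishing $\gamma$ allowed. It also implies the estimate of \cite{BGR}, including its polynomial dependence on the intensity (Corollary \ref{fv} and Remark \ref{compare}).

For degenerate diffusions, smoothness of the coefficients alone gives (\ref{goal}). This is Oleinik's theorem \cite[Section 3.2]{SV}, and one would hope for the same statement with arbitrary symmetric jumps. Our second result (Theorem \ref{sharp}) disproves it: if either series in (\ref{cond}) is only required to be dominated by a given divergent series, then (\ref{goal}) can fail for all $q\ge1$ and all $t>s$. Thus (\ref{cond}) is optimal among conditions on the sizes of $I_k$ and $m_k$, although it need not be necessary for an individual equation. Our third result (Theorem \ref{holder}) shows that the hoped-for statement is true in every H\"older--Zygmund space.

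When the small jumps have infinite variation, differentiating $\gamma$ produces an operator of order greater than one. It involves derivatives of the solution along the whole segment covered by a jump, whereas the carr\'e du champ only sees the endpoints. We therefore apply Bernstein's method to a weighted sum of local variances of the solution at all dyadic scales. The condition $\cI<\infty$ makes the weights summable. Absorbing commutators into the carr\'e du champ is Oleinik's idea; see \cite{LL} for mollification commutators of diffusions and \cite{CDV} for a nonlocal Bernstein technique.

Several other degenerate cases have been studied. Kolokoltsov treats operators of order at most one with differentiable L\'evy kernels, without logarithmic derivatives \cite[Chapter 5]{K11}, so the main novelty here concerns infinite variation. He also treats decomposable generators \cite{K04}, and obtains Lipschitz estimates for kernels that are Lipschitz in a quadratic transport distance \cite{K09}. Such transport conditions are hard to check outside the L\'evy--It\^o form and can fail even for finite measures \cite{GMS}. Negoro and Tsuchiya \cite{NT} study smoothness for some degenerate one-dimensional L\'evy operators. More recent derivative estimates concern diffusions with unbounded coefficients \cite{SK}, and one-dimensional models with Gaussian smoothing and finitely many state-dependent jumps \cite[Appendix G]{A}.

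Section \ref{s2} contains the notations and assumptions, and Section \ref{s3} states the commutator estimate. The regularity theorems are in Section \ref{s4}, with an application to stability in Section \ref{s5}. Section \ref{s6} deals with optimality. The remaining proofs are collected in Section \ref{s7}.

\section{Notations}\label{s2}

We fix a horizon $T>0$ and an integer $q\ge1$. Constants $C$ depend only on $d$ and $q$, and on the exponent $\nu$ when it is present.
\begin{itemize}
\item We write $h_k=2^{-k}$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\delta_cf=f(\cdot+c)-f$. The canonical basis is $(\ee_i)$. We use the convention $0/0=0$; note that $\nabla\gamma=0$ where $\gamma=0$.
\item $W^{q,\infty}$ is the usual Sobolev space, with norm $\|f\|_{q,\infty}=\sum_{|\alpha|\le q}\|\partial^\alpha f\|_\infty$.
\item We fix an even smooth $\varphi:\R^d\to[0,1]$, supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Let $S_k$ be the Fourier multiplier $\varphi(h_k\zeta)$, and let $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$. For $\nu>0$, the H\"older--Zygmund space $\cC^\nu$ has norm $\sup_{j\ge0}h_j^{-\nu}\|\Delta_jf\|_\infty$. It is the usual H\"older space when $\nu$ is not an integer.
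\end{itemize}

\subsection{Standing Assumptions}

The generator of (\ref{sde}) is
\begin{equation}\label{gen}
\cL_tf=\frac12\sum_{i,l}\langle\sigma^i,\sigma^l\rangle_H\,\partial_{il}f+\Big(b\cdot\nabla f+\int_{E_0}\delta_cf\,\gamma\,d\mu\Big)+\int_{E\setminus E_0}(\delta_cf-c\cdot\nabla f)\gamma\,d\mu .
\end{equation}
Let $\Pi_n$ be the sum of the products $|\nabla^{n_1}c|\cdots|\nabla^{n_r}c|$ over all $r\ge1$ and $n_i\ge1$ with $n_1+\dots+n_r\le n$. Put
\begin{align*}
K_0&=\sup_{t,x}\Big\{\sum_{n=1}^q\Big(|\nabla^n\sigma|^2+|\nabla^nb|+\int_{E_0}(|c|\wedge1)|\nabla^n\gamma|\,d\mu\Big)+\sum_{n=0}^{q-1}\int_{E_0}\Pi_{q-n}|\nabla^n\gamma|\,d\mu\Big\},\\
K_1&=\sup_{t,x}\sum_{k\ge1}h_k^2\int_{E_k}\Big(\sum_{n=0}^q|\nabla^n\gamma|+\frac{|\nabla\gamma|^2}{\gamma}\Big)d\mu .
\end{align*}

\noindent\textbf{Assumption $H(q)$.} The coefficients are jointly measurable and, for fixed time and mark, of class $C^q$ in $x$. The intensity $\gamma$ is nonnegative and bounded. The function $|\sigma|+|b|+\int_{E_0}|c|\gamma\,d\mu$ grows at most linearly in $x$, uniformly in $t$. On $E_k$, $k\ge1$, one has $|\nabla^nc|\le h_k$ for $0\le n\le q$. Finally, $K_0+K_1<\infty$.

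\medskip
Besides $\cI$ and $\cM$, we shall use $\cM_*=\sup_{t,x,j}|\sum_{k\le j}m_k(t,x)|\le\cM$. If each shell has a $\mu$-preserving involution that fixes $\gamma$ and changes $c$ into $-c$, then $\cM=0$.

Let $L_\xi$ be the translation invariant operator obtained by freezing the coefficients at $\xi$, so that $\cL f(x)=L_xf(x)$. Time is omitted from this notation. We write $L_\xi=L_\xi^\sigma+L_\xi^0+L_\xi^1$ for the three parts of (\ref{gen}), and $L_\xi^{(\beta)}=\partial_\xi^\beta L_\xi$. The chain rule and Taylor's formula give
\begin{equation}\label{crude}
|L_\xi^{0,(\beta)}g|\le CK_0\|g\|_{|\beta|,\infty},\qquad |L_\xi^{1,(\beta)}g|\le CK_1\|g\|_{|\beta|\vee2,\infty},\qquad 1\le|\beta|\le q .
\end{equation}
Derivatives are taken under the integral sign. At the top order we only use them to bound increments along segments, which Fubini's theorem justifies.

\subsection{Preliminary Results}

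A \emph{solution} is a c\`adl\`ag $\R^d$-valued solution of the martingale problem for $(\cL_t,C_c^\infty)$. By It\^o's formula, this includes every solution of (\ref{sde}). Call $\phi(r,x)$ \emph{smooth} if it is absolutely continuous in $r$ and $\phi,\partial_r\phi$ are bounded in every $C_b^n$. By a cutoff, Dynkin's formula holds for smooth $\phi$ up to the exit time of any ball. Hence, if solutions exist from every starting point and $g\ge0$,
\begin{equation}\label{max}
(\partial_r+\cL_r)\phi\ge-g(r)\quad\Longrightarrow\quad \phi(s,x)\le\sup\phi(t,\cdot)+\int_s^tg(r)\,dr .
\end{equation}

\begin{lemma}\label{approx}
Under $H(q)$, a solution exists from every starting point. There are also operators $\cL^n$ of the form (\ref{gen}), satisfying $H(q)$, with the following properties.
\begin{itemize}
\item[(a)] Their constants $K_1,I_k,\cM,\cM_*$ do not exceed those of $\cL$. Their constants $K_0$ and $\|\sigma\|_\infty^2$ are at most $C$ times those of $\cL$, plus $o(1)$.
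\item[(b)] $|(\cL_r^n-\cL_r)\phi(x)|\le\varepsilon_n(r,x)\|\phi\|_{2,\infty}$, where $\varepsilon_n\to0$ pointwise and $\sup_n\varepsilon_n$ is locally bounded.
\item[(c)] For $f\in C_b^\infty$ and $t\le T$, the equation $(\partial_s+\cL_s^n)u^n=0$, $u^n(t,\cdot)=f$, has a smooth solution, and $|u^n|\le\|f\|_\infty$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{p2}.

\section{A Commutator Estimate}\label{s3}

Assume $H(q)$ and (\ref{cond}), and let $K$ be a positive number with $K\ge K_0+K_1+\cI^2+\cM$. The weights
\[
p_i=\frac{h_i}{2\sqrt K}\sum_{k=1}^i\sqrt{I_k}\qquad\text{satisfy}\qquad\sum_{i\ge1}p_i=\frac{\cI}{\sqrt K}\le1 .
\]
Let $\rho$ be the probability density proportional to $\langle y\rangle^{-d-9}$, and let $\omega=\rho\langle y\rangle^4$. Put $\rho_h=h^{-d}\rho(\cdot/h)$, and define $\omega_h$ likewise. For a scalar or Hilbert-valued function $F$ on $\R^d$, set
\[
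\overline F_j=\int\rho_{h_j}F,\qquad |F|_j^2=|\overline F_j|^2+h_j^{-2}\int\rho_{h_j}|F-\overline F_j|^2 .
\]
Fix $(t,x)$. For $v\in C_b^\infty$, write $V=v(x+\cdot)$ and
\[
F_v(y)=\Big(\sum_i\sigma^i\partial_iV(y),\ \sqrt\gamma\,\delta_cV(y)\Big)\in H\oplus L^2(E\setminus E_0,\mu),\qquad D_j(v)=|F_v|_j ,
\]
with all coefficients frozen at $(t,x)$. The first component is denoted by $F_v^\sigma$. A function $\psi\in C^1$ is \emph{$j$-admissible} if, with $h=h_j$,
\[
|\psi|+h|\nabla\psi|\le h^{-1}\rho_h\langle y/h\rangle^2 .
\]

\begin{lemma}\label{comm}
Let $j\ge1$, let $\psi$ be $j$-admissible, and let either $\theta(y)=y$ or $\theta(y)\equiv h_j\ee_l$ for some $l$. Then
\[
\Big|\int\psi(y)(L_{x+\theta(y)}-L_x)V(y)\,dy\Big|\le CK\|v\|_{1,\infty}+C\sqrt K\Big(D_j(v)+\sum_{i=1}^jp_iD_i(v)\Big).
\]
The same bound holds for each of $L^\sigma$, $L^0$ and $L^1$ separately.
\end{lemma}

The proof is in Section \ref{p3}.

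\section{Differentiability of the Semigroup}\label{s4}

\begin{theorem}\label{main}
Let $q\ge1$. Assume $H(q)$ and (\ref{cond}), and put $K=K_0+K_1+\cI^2+\cM$. Then the martingale problem is well posed, $\cP_{s,t}$ maps $W^{q,\infty}$ into itself, and
\begin{equation}\label{est}
\|\cP_{s,t}f\|_{q,\infty}\le Ce^{CK(t-s)}\|f\|_{q,\infty},\qquad0\le s\le t\le T .
\end{equation}
\end{theorem}

\begin{proof}
We may increase $K$ slightly, so assume $K>0$. Let $f\in C_b^\infty$. Steps 1--3 concern an operator $\cL^n$ of Lemma \ref{approx}, its constants and the solution $u^n$. There we drop the index $n$.

\step{1}{Local variances} Let $A=A(s)=\|u(s,\cdot)\|_{q,\infty}$. For $j\ge1$, define
\begin{gather*}
\cW_j(s,x)=\sum_{|\alpha|<q}|\partial^\alpha u(s,x+\cdot)|_j^2,\qquad \cD_j^2=\sum_{|\alpha|<q}D_j(\partial^\alpha u)^2,\\
\mathcal E_j=KA+\sqrt K\Big(\cD_j+\sum_{i\le j}p_i\cD_i\Big).
\end{gather*}
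Clearly $\cW_j\le CA^2$. Fix $|\alpha|<q$, and put $V=\partial^\alpha u(s,x+\cdot)$, $h=h_j$ and $\ell(y)=h+|y|$. Leibniz's rule gives $\partial_sV(y)=-L_{x+y}V(y)-G(y)$, where
\[
G(y)=\sum_{0<\beta\le\alpha}\binom\alpha\beta L_{x+y}^{(\beta)}\partial^{\alpha-\beta}u(s,x+y).
\]
The scalar product of $V$ and $U$ associated with $|\cdot|_j$ equals $\int\psi U$, where
\[
\psi=\psi_0+\overline V_j\rho_h,\qquad\psi_0=h^{-2}\rho_h(V-\overline V_j).
\]
The carr\'e du champ of the Hilbert-valued map $x\mapsto V$ is at least $D_j(\partial^\alpha u)^2$. Therefore
\begin{equation}\label{bern}
(\partial_s+\cL)|V|_j^2\ge D_j(\partial^\alpha u)^2-2\int\psi(y)\big[(L_{x+y}-L_x)V(y)+G(y)\big]dy .
\end{equation}
We have $\int\psi_0=0$ and $|\psi_0|+h|\nabla\psi_0|\le CAh^{-1}\rho_h\langle y/h\rangle$. Thus $\psi/(CA)$ is $j$-admissible, and Lemma \ref{comm} bounds the commutator term by $CA\mathcal E_j$. We also have
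\begin{equation}\label{pair}
\Big|\int\psi U\Big|+\Big|\int\psi_0U\Big|\le CA\,[U],\qquad [U]:=|U(0)|+\sup_y\frac{|U(y)-U(0)|}{\ell(y)} .
\end{equation}

\step{2}{The term $G$} We show that $|\int\psi G|\le CA\mathcal E_j$. There is nothing to prove if $q=1$. Fix $0<\beta\le\alpha$ and put $g=\partial^{\alpha-\beta}u$, so that $\|g\|_{|\beta|+1,\infty}\le A$.

The diffusion part is
\[
L_{x+y}^{\sigma,(\beta)}g(x+y)=\sum_i\big\langle\partial^\beta\sigma^i(x+y),F^\sigma_{\partial_ig}(y)\big\rangle+U(y).
\]
Here $U$ contains the terms $\langle\partial^\beta\sigma^i(x+y),\sigma^l(x+y)-\sigma^l(x)\rangle\partial_{il}g(x+y)$ and, if $|\beta|\ge2$, the terms in which both factors $\sigma$ are differentiated. Hence $[U]\le CKA$. In the sum, split $F^\sigma_{\partial_ig}$ into its mean and its centered part. Use (\ref{pair}) and $[\partial^\beta\sigma(x+\cdot)]\le C\sqrt K$ for the former, and the Cauchy--Schwarz inequality for the latter. The contribution is at most $CA\sqrt K\cD_j$.

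By (\ref{crude}), the term coming from $L^0$ is bounded and Lipschitz in $y$, with constant $CKA$. So is the term coming from $L^1$ when $|\beta|\ge2$. Both are covered by (\ref{pair}).

It remains to treat $U(y)=L_{x+y}^{1,(\ee_i)}g(x+y)$. By (\ref{crude}),
\[
|U|\le CKA,\qquad \big|U(y)-h^{-1}(L^1_{x+h\ee_i}-L^1_x)g(x+y)\big|\le CKA\,\ell(y).
\]
We claim that $\psi_0=\operatorname{div}\Theta$, where the components of $\Theta/(CAh)$ are $j$-admissible. Given this, integration by parts yields
\[
\int\psi U=-\sum_l\int h^{-1}\Theta^l(y)(L^1_{x+h\ee_i}-L^1_x)\partial_lg(x+y)\,dy+O(KA^2).
\]
Lemma \ref{comm} then applies with $v=\partial_lg$, which is a derivative of $u$ of order less than $q$.

To prove the claim, rescale to $h=1$. For a test function $\phi$, we have $\int\psi_0\phi=\iint\psi_0(y)\rho(y')(\phi(y)-\phi(y'))\,dy\,dy'$. Writing the last difference as a line integral shows that one can take
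\[
\Theta=\int_0^1\big[(\psi_0)_\tau*(y\rho)_{1-\tau}-(y\psi_0)_\tau*\rho_{1-\tau}\big]d\tau ,
\]
where the subscripts $\tau$ and $1-\tau$ denote $L^1$ dilations. One of the two scales lies in $[1/2,1]$. Differentiating that factor gives $|\Theta|+|\nabla\Theta|\le CA\langle y\rangle^{-d-7}$, as claimed.

\step{3}{Summing over scales} From (\ref{bern}), Step 2, Young's inequality and $\sum p_i\le1$,
\[
(\partial_s+\cL)\cW_j\ge\cD_j^2-CA\mathcal E_j\ge\frac12\cD_j^2-\frac14\sum_{i\le j}p_i\cD_i^2-CKA^2 .
\]
Put $w_j=\cW_j+\sum_{i\le j}p_i\cW_i$. When the corresponding inequalities are added, the negative terms in $\cD_i^2$ total at most $\frac12\sum_{i\le j}p_i\cD_i^2$ and are absorbed. Thus
\begin{equation}\label{wj}
(\partial_s+\cL)w_j\ge\frac12\cD_j^2-CKA^2 .
\end{equation}
By (\ref{max}), $\cW_j(s,x)\le C\|f\|_{q,\infty}^2+CK\int_s^tA(r)^2dr$. As $j\to\infty$, $|V|_j^2$ tends to $V(0)^2+|\nabla V(0)|^2\int y_1^2\rho$. Hence $A(s)^2$ satisfies the same bound, and Gronwall's lemma gives
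\begin{equation}\label{apriori}
\|u(s,\cdot)\|_{q,\infty}\le Ce^{CK(t-s)}\|f\|_{q,\infty}.
\end{equation}

\step{4}{The limit} We restore the index $n$. By Lemma \ref{approx}(a), (\ref{apriori}) holds with the original $K$ for all large $n$. Let $X$ be any solution for $\cL$ from time $s$, with any initial law. Let $\tau$ be the minimum of $t$ and the exit time from the ball of radius $R$. Below, $C_f$ is independent of $j,n,R$.

For fixed $j$, the functions $w_j^n$ and $\rho_{h_j}*u^n$ are bounded in $C_b^2$ uniformly in $n$, since they are built from convolutions of bounded functions with smooth kernels. By Lemma \ref{approx}(b), replacing $\cL$ by $\cL^n$ in their Dynkin formulas on $[s,\tau]$ causes an error that vanishes as $n\to\infty$. So (\ref{wj}) gives
\[
\limsup_n\E\int_s^\tau\cD_j^n(r,X_r)^2dr\le C_f\qquad\text{for every }j .
\]
Lemma \ref{comm}, with $\psi$ a multiple of $h_j^{-1}\rho_{h_j}$, gives $|(\partial_r+\cL^n)(\rho_{h_j}*u^n)|\le Ch_j\mathcal E_j^n$. Also, $|\rho_{h_j}*u^n-u^n|\le C_fh_j$. Therefore
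\[
\limsup_n\big|\E f(X_t)-\E u^n(s,X_s)\big|\le C_fh_j+2\|f\|_\infty\mathbb P(\tau<t).
\]
Letting $j,R\to\infty$, we get $\E f(X_t)=\lim_n\E u^n(s,X_s)$. One-dimensional laws are thus unique for all initial times and laws. This implies uniqueness and the Markov property \cite[Theorem 4.4.2]{EK}. In particular $u^n(s,\cdot)\to\cP_{s,t}f$ pointwise, and (\ref{est}) follows from (\ref{apriori}) by weak-$*$ compactness. Mollification extends it to $f\in W^{q,\infty}$.
\end{proof}

For jumps of finite variation, a change of scale takes the derivatives of $\gamma$ out of the exponential.

\begin{corollary}\label{fv}
Assume $H(q)$ and $E=E_0$. Then (\ref{est}) holds with $K=K_0$. If also $K'=K_0+\sup_{t,x}\int_E|\nabla\gamma|\,d\mu$ is finite, then
\[
\|\cP_{s,t}f\|_{q,\infty}\le C\big(1+K'(t-s)\big)^qe^{Ca(t-s)}\|f\|_{q,\infty},
\]
where $a=\sup_{t,x}\big(|\nabla\sigma|^2+|\nabla b|+\int_E(|\nabla c|+|\nabla c|^q)\gamma\,d\mu\big)$.
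\end{corollary}

\begin{proof}
The first statement is Theorem \ref{main}. Apply it to $X/\epsilon$, with $0<\epsilon\le1$. The $n$-th derivatives of $\sigma,b,c$ are multiplied by $\epsilon^{n-1}$, and those of $\gamma$ by $\epsilon^n$. The new $K_0$ is thus at most $Ca+\epsilon K'$. Returning to the original norm costs a factor $\epsilon^{-q}$. Choose $\epsilon=(1+K'(t-s))^{-1}$.
\end{proof}

\begin{remark}\label{compare}
1. We use the notations $\theta_{q,p}$, $a_p$ and $\Gamma_{E,q}$ of \cite{BGR}. For $n\ge1$, one has $|\nabla^n\gamma|\le C\gamma\sum_{1\le i\le n}|\nabla^i\ln\gamma|^{n/i}$. Young's inequality then gives
\[
K'\le C\big(a+\theta_{q,q}(E)^{2q}+\Gamma_{E,q}(\gamma)\big),\qquad a\le C(1+a_q(E)).
\]
On a fixed horizon, Corollary \ref{fv} therefore implies the estimate of \cite[Theorem 15]{BGR}. It uses moments of the derivatives of $c$ up to order $q$, instead of $4q^2$.

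2. The space $W^{q,\infty}$ cannot be replaced by $C_b^q$ in the conclusion, even under the hypotheses of \cite{BGR}, whose theorem should be read in the same sense. Take $d=q=2$, $\sigma=b=0$, $\gamma=1$ and the counting measure on $\mathbb N$. Let $c(n,x)=4^{-n}g(2^nx_2)\ee_1$, with $0\ne g\in C_c^\infty((1,2))$. Then $B=\sum_n4^{-n}g(2^n\cdot)$ is not $C^2$ at $0$, and neither is $\cP_{0,t}e^{ix_1}=\exp(ix_1+t(e^{iB(x_2)}-1))$. If the hypotheses of Theorem \ref{main} also hold for $q+1$, then bounded uniformly continuous derivatives up to order $q$ are preserved, by density.
\end{remark}

In the H\"older--Zygmund scale, no condition on $\cI$ is needed.

\begin{theorem}\label{holder}
Let $q\ge3$, assume $H(q)$, and suppose that $K_*=\|\sigma\|_\infty^2+K_0+K_1+\cM_*$ is finite. Then the martingale problem is well posed and, for every $0<\nu<q$,
\[
\|\cP_{s,t}f\|_{\cC^\nu}\le Ce^{CK_*(t-s)}\|f\|_{\cC^\nu}.
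\]
\end{theorem}

The proof is in Section \ref{p4}.

\section{The Distance Between Two Semigroups}\label{s5}

The argument of \cite[Theorem 16]{BGR} turns regularity into stability.

\begin{corollary}\label{stab}
Let $\cL$ satisfy the hypotheses of Theorem \ref{main} with $q\ge2$. Let $\widehat\cL$ be any operator of the form (\ref{gen}) with locally bounded characteristics, such that $\|(\widehat\cL_r-\cL_r)\phi\|_\infty\le\varepsilon(r)\|\phi\|_{q,\infty}$ for $\phi\in C_b^\infty$. Every solution $\widehat X$ for $\widehat\cL$ started at $(s,x)$ satisfies
\[
|\E f(\widehat X_t)-\cP_{s,t}f(x)|\le Ce^{CK(t-s)}\|f\|_{q,\infty}\int_s^t\varepsilon(r)\,dr .
\]
\end{corollary}

\begin{proof}
We may assume $f\in C_b^\infty$. Apply Dynkin's formula to $u^n$ along $\widehat X$, up to the exit time of a ball, and write $(\partial_r+\widehat\cL)u^n=(\widehat\cL-\cL)u^n+(\cL-\cL^n)u^n$. The first term is bounded using (\ref{apriori}). The second disappears as $n\to\infty$, by (\ref{apriori}) and Lemma \ref{approx}(b). Then let the radius tend to infinity.
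\end{proof}

\begin{example}
Let $\mu$ be any symmetric measure on the punctured unit ball with $\int|z|^\alpha d\mu<\infty$ for some $\alpha<2$. Let $c=g(x)z$ with a matrix $g$, and let $\gamma\ge0$ be even in $z$. Assume that $\sigma,b,g,\gamma$ are bounded in $C_b^q$, with $q\ge2$. For a large $M$, take $E_k=\{h_{k+1}<M|z|\le h_k\}$. Then $\cM=0$. The classical inequality $|\nabla\gamma|^2\le2\|\nabla^2\gamma\|_\infty\gamma$ gives $I_k=O(2^{k\alpha})$, so Theorem \ref{main} applies.

Let $q=4$, and replace the jumps with $|z|\le\delta$ by a Brownian term with the same covariance. By symmetry and Taylor's formula, the generators differ by $O(\delta^{4-\alpha})\|\phi\|_{4,\infty}$. The weak error is therefore $O(\delta^{4-\alpha})\|f\|_{4,\infty}$.
\end{example}

\section{Optimality of the Conditions}\label{s6}

\begin{theorem}\label{sharp}
Let $\lambda_k\ge0$ satisfy $\sum_k\lambda_k=\infty$. Consider either of the following requirements:
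\begin{itemize}
\item[(i)] $m_k=0$ and $2^{-k}\sqrt{I_k}\le\lambda_k$ for all $k$;
\item[(ii)] $\cI<\infty$ and $|m_k|\le\lambda_k$ for all $k$.
\end{itemize}
There is a time-homogeneous equation on $\R^2$ that meets this requirement and has the following properties. It satisfies $H(q)$ for every $q$, with $\sigma=b=0$, $\gamma>0$ and $c$ independent of $x$, and it has a unique solution. For every $q\ge1$ and $t>0$, there is $f\in C_b^q$ with $\cP_{0,t}f\notin W^{q,\infty}$.
\end{theorem}

The proof is in Section \ref{p6}. In case (i) the jumps are symmetric, and the semigroup is bounded on every $\cC^\nu$ by Theorem \ref{holder}. The next example shows that the assumption $\cM_*<\infty$ cannot be dropped from that theorem.

\begin{example}
Take $\sigma=b=0$ and $\epsilon_n=2^{-2^n}$, $n\ge1$. Let the process make compensated jumps $\epsilon_n\ee_1$ at rate $(2+\sin x_2)/\epsilon_n$. Then $H(q)$ holds for all $q$, $\cI<\infty$, and the L\'evy measure has moments of all orders greater than one. For $\zeta=2\pi/\epsilon_n$,
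\[
\cP_{0,t}e^{i\zeta x_1}=e^{i\zeta x_1+t(2+\sin x_2)\Psi},\qquad \Psi=\sum_k\epsilon_k^{-1}(e^{i\zeta\epsilon_k}-1-i\zeta\epsilon_k)=-in\zeta+O(1).
\]
For $t>0$ and $0<\nu<1$, the $\cC^\nu$ norm of this function is at least of order $(n\zeta)^\nu$, while that of $e^{i\zeta x_1}$ is of order $\zeta^\nu$. By interpolation with the uniform norm, $\cP_{0,t}$ is unbounded on $\cC^\nu$ for every $\nu>0$.
\end{example}

\section{Proof of the Results}\label{s7}

\subsection{Proof of Lemma \ref{approx}}\label{p2}

Choose $G_n\uparrow E_0$ with $\mu(G_n)<\infty$. Define $\widetilde L^n$ by multiplying $\sigma$ and $b$ by $\varphi(x/n)$ and keeping only the marks in $G_n\cup E_1\cup\dots\cup E_n$. Its total jump rate is bounded. Let $\chi_n$ be a smooth probability density supported in $\{|w|\le1/n\}$, and put
\[
L_\xi^n=\frac1{2n}\Delta+\int\chi_n(w)\widetilde L^n_{\xi+w}\,dw .
\]
This has the form (\ref{gen}). The marks are $(z,w)$, with measure $\mu(dz)\chi_n(w)dw$, the coefficients are evaluated at $\xi+w$, and $H$ becomes $L^2(\chi_n\,dw;H)\oplus\R^d$. Averaging does not increase the constants. The cutoff is controlled by $|\sigma(t,x)|\le|\sigma(t,0)|+\sqrt{K_0}|x|$ and the similar bound for $b$. This proves (a).

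By (\ref{crude}), averaging and adding the Laplacian change the value of the operator at $x$ by $O((1+|x|)/n)\|\phi\|_{2,\infty}$. The deleted jumps contribute at most
\[
C\|\phi\|_{2,\infty}\Big(\int_{E_0\setminus G_n}|c|\gamma\,d\mu+\sum_{k>n}h_k^2\int_{E_k}\gamma\,d\mu\Big),
\]
and the cutoff has no effect for $|x|\le n/2$. This proves (b).

Next, $\cL^n\phi(x)=\frac1{2n}\Delta\phi(x)+\int\chi_n(\xi-x)\widetilde L^n_\xi\phi(x)\,d\xi$. Hence $\cL^n$ is the sum of a uniformly elliptic diffusion operator with $C_b^\infty$ coefficients and a jump operator $J_r$ of bounded rate, which is bounded on every $C_b^m$. The diffusion evolution $Q_{s,t}$ is bounded on every $C_b^m$ and solves its backward equation \cite[Chapter 2]{Kr}. Iterating $u^n(s)=Q_{s,t}f+\int_s^tQ_{s,r}J_ru^n(r)\,dr$ gives a smooth solution. A process $X^n$ for $\cL^n$ is obtained by interlacing, and (\ref{max}) completes (c).

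Finally, $\cL^n\langle x\rangle\le C'\langle x\rangle$ with $C'$ independent of $n$, which gives compact containment for $(X^n)$. For $\phi\in C_c^\infty$, the functions $\cL_r^n\phi$ are uniformly bounded. Indeed, for large $x$ only jumps with $|c|\ge|x|/2$ matter, and their rate is bounded by the growth assumption. So the laws of $X^n$ are tight \cite[Theorems 3.9.1 and 3.9.4]{EK}. The functions $\cL_r^n\phi$ are also locally equi-Lipschitz, and hence converge to $\cL_r\phi$ locally uniformly for each $r$. By dominated convergence, every limit point is a solution for $\cL$.\qed

\subsection{Proof of Lemma \ref{comm}}\label{p3}

Assume $\|v\|_{1,\infty}=1$, and write $F=F_v$, $D_i=D_i(v)$, $h=h_j$ and $\ell(y)=h+|y|$. A prime marks a coefficient evaluated at $x+\theta(y)$; the others are evaluated at $x$. Note that $|\theta|\le\ell$.

\subsubsection{Preliminary Arguments}

Admissibility gives
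\begin{equation}\label{adm}
(|\psi|+h|\nabla\psi|)\ell^n\le Ch^{n-1}\omega_h,\qquad n=0,1,2 .
\end{equation}
Since $\omega^2/\rho$ is integrable and $\rho_{h/2}\le2^d\rho_h$,
\begin{equation}\label{chain}
\int\omega_{h_i}|F-\overline F_i|\le Ch_iD_i,\qquad|\overline F_{i+1}-\overline F_i|\le Ch_iD_i .
\end{equation}
We also use the elementary bound $\omega_h*\omega_{h'}\le C\omega_{h\vee h'}$.

For $z\in E_k$, let $\kappa=\kappa_z$ have Fourier transform $\varphi(h_k\zeta)\,ic\cdot\zeta/(e^{ic\cdot\zeta}-1)$. On its support, $|c\cdot\zeta|\le1$. Hence $\int\kappa=1$ and $|\kappa(w)|\le C_Mh_k^{-d}\langle w/h_k\rangle^{-M}$ for every $M$, uniformly in $z$. By construction,
\begin{equation}\label{kappa}
c\cdot\nabla S_kV=\kappa*\delta_cV .
\end{equation}
Put $\check\kappa(w)=\kappa(-w)$, and let $k\ge j-2$. Suppose that $\Psi$ takes values in $\R$, $L^1(E_k)$ or $L^2(E_k)$, with local Lipschitz constant at most $\omega_h(y)$ at $y$. Then $\|\Psi(y+w)-\Psi(y)\|\le C|w|\langle w/h\rangle^{d+5}\omega_h(y)$, and Minkowski's inequality gives
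\begin{equation}\label{smooth}
\|(\Psi-\check\kappa*\Psi)(y)\|\le Ch_k\omega_h(y).
\end{equation}

Lastly, let $e$ be a $C^1$ vector field with $|e|\le r\ell$ and $|\nabla e|\le r\le1/2$. For bounded $G$ and $\Psi\in C^1$,
\begin{equation}\label{cv}
\Big|\int\Psi(y)\big[G(y+e(y))-G(y)\big]dy\Big|\le Cr\|G\|_\infty\int(|\Psi|+\ell|\nabla\Psi|).
\end{equation}
Indeed, for $0\le\tau\le1$ the map $T_\tau=\mathrm{id}+\tau e$ is a diffeomorphism with Jacobian at least $2^{-d}$, and $\ell\circ T_\tau\ge\ell/2$. The integral equals $\int(\Psi-\Psi\circ T_1\det\nabla T_1)\,G\circ T_1$. It remains to use $|\det\nabla T_1-1|\le Cr$ and $\Psi\circ T_1-\Psi=\int_0^1e\cdot(\nabla\Psi)\circ T_\tau\,d\tau$.

\subsubsection{The Estimate}

\step{1}{Drift, diffusion and $E_0$} By (\ref{crude}) and (\ref{adm}), $L^0$ contributes at most $CK\int|\psi|\ell\le CK$. With $e=\sigma'-\sigma$,
\[
(L^\sigma_{x+\theta}-L_x^\sigma)V=\sum_i\langle e^i,\partial_iF^\sigma\rangle+\frac12\sum_{i,l}\langle e^i,e^l\rangle\partial_{il}V .
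\]
We have $|\nabla(\psi e)|\le C\sqrt Kh^{-1}\omega_h$ and $|\nabla(\psi\langle e^i,e^l\rangle)|\le CK\omega_h$. Subtract $\overline F_j$ from $F$ and integrate by parts once. By (\ref{chain}), the contribution is at most $C\sqrt KD_j+CK$.

\step{2}{Variation of the amplitude} On $E_k$, put $e=c'-c$, so that $|e|\le h_k\ell$ and $|\nabla e|\le h_k$. By (\ref{kappa}), the integrand of $(L^1_{x+\theta}-L^1_x)V$ is $R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=\gamma'\big[V(y+c+e)-V(y+c)-e\cdot\nabla V(y+c)\big],&R_2&=\gamma'\,e\cdot\nabla\delta_cV,\\
R_3&=(\gamma'-\gamma)\,c\cdot\nabla(S_kV-V),&R_4&=(\gamma'-\gamma)(\delta_cV-\kappa*\delta_cV).
\end{align*}
Write $R_1=\int_0^1\gamma'e\cdot[\nabla V(y+c+\tau e)-\nabla V(y+c)]\,d\tau$. Then (\ref{cv}), with $\Psi=\psi\gamma'e$, and (\ref{adm}) give
\[
\Big|\int\psi R_1\,dy\Big|\le Ch_k^2\int\omega_h(\gamma'+|\nabla\gamma'|)\,dy .
\]
Integrating in $z$ and summing over $k$ gives $CK$.

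In $R_2$, split $\gamma'=\gamma+(\gamma'-\gamma)$. The first part pairs $\sqrt\gamma\,e$ with the second component of $\nabla F$. In $L^2(E\setminus E_0)$, the function $\sqrt\gamma\,e$ has norm at most $\sqrt K\ell$ and gradient at most $\sqrt K$. As in Step 1, this part contributes at most $C\sqrt KD_j$. For the second part, integration by parts and $|\delta_cV|\le h_k$ give the bound
\[
Ch_k^2\int\big[(|\psi|+\ell|\nabla\psi|)|\gamma'-\gamma|+\ell|\psi||\nabla\gamma'|\big]dy .
\]
Since $\sum_kh_k^2\int_{E_k}|\gamma'-\gamma|\,d\mu\le K\ell$, its total is at most $CK$.

\step{3}{Asymmetry} Let $B_k(y)=\int_{E_k}(\gamma'-\gamma)c\,d\mu$ and
\[
n_k(w)=\Big|\int_{E_k}c(x)\otimes\nabla\gamma(x+w)\,d\mu\Big|\le|m_k(x+w)|+|w|h_k\int_{E_k}|\nabla\gamma(x+w)|\,d\mu .
\]
Then $|B_k|\le\ell\int_0^1n_k(\tau\theta)\,d\tau$ and $|\nabla B_k|\le n_k(\theta)$. The contribution of $R_3$ on $E_k$ is $\int\psi B_k\cdot\nabla(S_kV-V)$. For $k\le j$, use $|\nabla(S_kV-V)|\le C$. For $k>j$, integrate by parts and use $|S_kV-V|\le Ch_k$. In both cases we get at most
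\[
C\Big(1\wedge\frac{h_k}h\Big)\int(|\psi|+h|\nabla\psi|)\,\ell\,\Big(n_k(\theta)+\int_0^1n_k(\tau\theta)\,d\tau\Big)dy .
\]
Now $\sum_k(1\wedge h_k/h)\,n_k(w)\le\cM+K_1|w|/h$. By (\ref{adm}), the total is at most $CK$.

\step{4}{Variation of the intensity} Put $\eta=\sqrt{\gamma'}-\sqrt\gamma$. On $E_k$,
\[
R_4=2\eta\,(F-\kappa*F)+\eta^2(\delta_cV-\kappa*\delta_cV).
\]
The expression $F-\kappa*F$ is unchanged when a constant is subtracted from $F$. As an $L^2(E_k)$-valued function of $y$, $\eta$ is $\sqrt{I_k}$-Lipschitz and has norm at most $\sqrt{I_k}\,\ell$. To see this, differentiate $\sqrt{\gamma+\epsilon}$ and let $\epsilon\to0$.

Suppose $k\ge j$. The local Lipschitz constant of $\psi\eta$ in $L^2(E_k)$ is at most $C\sqrt{I_k}h^{-1}\omega_h$. That of $\psi\eta^2$ in $L^1(E_k)$ is at most $CI_k\omega_h$. Transfer the convolutions to these two functions. By (\ref{smooth}), (\ref{chain}) and $|\delta_cV|\le h_k$, the contribution of $E_k$ is at most
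\[
Ch_k\sqrt{I_k}\,D_j+Ch_k^2I_k .
\]

Suppose $k<j$. The term with $\eta^2$ contributes at most $Ch_kI_k\int|\psi|\ell^2\le Ch_k^2I_k$. In the other term, subtract $\overline F_k$ and use $|\kappa|\le C\omega_{h_k}$. We obtain the bound
\begin{align*}
C\sqrt{I_k}\int(\omega_h+\omega_h*\omega_{h_k})|F-\overline F_k|&\le C\sqrt{I_k}\big(hD_j+|\overline F_j-\overline F_k|+h_kD_k\big)\\
&\le C\sqrt{I_k}\sum_{i=k}^jh_iD_i ,
\end{align*}
by (\ref{chain}). Summing over all $k$, the total contribution of $R_4$ is at most $C\cI^2+C\cI D_j+C\sqrt K\sum_{i\le j}p_iD_i$. Since $\cI^2\le K$, the lemma follows.\qed

\subsection{Proof of Theorem \ref{holder}}\label{p4}

It is enough to treat $2<\nu<q$. Smaller exponents then follow by splitting $f=S_jf+(f-S_jf)$ in $\Delta_j\cP_{s,t}f$ and using the uniform norm for the second part.

Let $f\in C_b^\infty$. We again work with $\cL^n$ and $u^n$, dropping $n$. Since $\sigma$ is bounded, the second estimate in (\ref{crude}) now holds for the whole of $L$, with constant $K_*$. Put $A=\|u(s,\cdot)\|_{\cC^\nu}$ and $U=u(s,x+\cdot)$. For $j\ge0$, redefine
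\[
\cW_j=h_j^{-2\nu}\int\rho_{h_j}|\Delta_jU|^2,\qquad\cD_j^2=h_j^{-2\nu}\int\rho_{h_j}|F_{\Delta_ju}|^2 .
\]
Note that $\cD_0^2\le CK_*A^2$. Fix $j\ge1$ and $h=h_j$. As in (\ref{bern}),
\begin{equation}\label{bern2}
(\partial_s+\cL)\cW_j\ge\cD_j^2-2h^{-\nu}\int\psi\,(L_{x+y}-L_x)U\,dy,\qquad\psi=h^{-\nu}\Delta_j(\rho_h\Delta_jU).
\end{equation}
The spectrum of $\psi$ lies in $\{2^{j-2}\le|\zeta|\le2^j\}$, and $|\psi|+h|\nabla\psi|\le CA\rho_h$. Dividing on this annulus, we can write $\psi=h^{q-1}\sum_{|\alpha|=q-1}\partial^\alpha\Theta_\alpha$, where the $\Theta_\alpha$ satisfy the same bound and have zero integral.

\step{1}{The remainder} For $g\in C_b^\infty$, let $Rg(y)=(L_{x+y}-L_x-\sum_iy_iL_x^{(\ee_i)})g(y)$. We claim that
\begin{equation}\label{rem}
\Big|\int\psi\,Rg\Big|\le CK_*Ah^m\|g\|_{m,\infty}\qquad\text{for }m=1\text{ and }m=q .
\end{equation}

Let $m=1$. For $L^0$, use the pointwise bound $CK_*|y|\|g\|_{1,\infty}$. For $L^\sigma+L^1$, Taylor's formula expresses $R$ through the operators $y^\beta L^{(\beta)}_\xi$, with $|\beta|=2$ and $\xi=x+\tau y$. Each $L_\xi^{1,(\beta)}g(y)$ is a sum of integrals, over $z$ and possibly over $\tau'\in[0,1]$, of terms
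\[
M(z,\xi):\nabla^2g(y+\tau'c(z,\xi)),\qquad\int(|M|+|\nabla_\xi M|)\,d\mu\le CK_* .
\]
Here $M$ is a product of $\gamma$ and two factors $c$, carrying two derivatives in total; this is where $q\ge3$ is used. The diffusion term has the same form, with no shift. The map $y\mapsto y+\tau'c(z,x+\tau y)$ has derivative within $1/2$ of the identity and bounded second derivative. One integration by parts therefore gives the bound $CK_*\|g\|_{1,\infty}\sum_\beta\|y^\beta\psi\|_{W^{1,1}}$. This proves the case $m=1$, for $\psi$ and equally for $\Theta_\alpha$.

For $m=q$, integrate by parts $q-1$ times and use
\[
\partial^\alpha(Rg)=R\partial^\alpha g+\sum_i\alpha_i\big(L_{x+y}^{(\ee_i)}-L_x^{(\ee_i)}\big)\partial^{\alpha-\ee_i}g+\sum_{\beta\le\alpha,\,|\beta|\ge2}\binom\alpha\beta L_{x+y}^{(\beta)}\partial^{\alpha-\beta}g .
\]
The first term is covered by the case $m=1$. The second is at most $CK_*|y|\|g\|_{q,\infty}$. The third is Lipschitz with constant $CK_*\|g\|_{q,\infty}$, and $\int\Theta_\alpha=0$. This proves (\ref{rem}).

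Since $\|S_jU\|_{q,\infty}\le CAh^{\nu-q}$ and $\|U-S_jU\|_{1,\infty}\le CAh^{\nu-1}$, we get $|\int\psi\,RU|\le CK_*A^2h^\nu$.

\step{2}{The linear term} The function $\Psi=y_i\psi$ has its spectrum in the same annulus, and $|\Psi|+h|\nabla\Psi|\le CAh\omega_h$. Since $L_x^{(\ee_i)}$ is translation invariant, we may replace $U$ in $\int\Psi L_x^{(\ee_i)}U$ by $g=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})U$. Put $F=\sum_{|l-j|\le1}F_{\Delta_lu}$ and $\cD_*=\cD_{j-1}+\cD_j+\cD_{j+1}$. Then
\[
\|g\|_{1,\infty}\le CAh^{\nu-1},\qquad\int\omega_h|F|\le Ch^\nu\cD_* .
\]
By (\ref{kappa}),
\begin{align*}
L_x^{(\ee_i)}g={}&L_x^{0,(\ee_i)}g+\sum_k(m_k\ee_i)\cdot\nabla(S_kg-g)\\
&+\sum_l\big\langle(\partial_i\sigma^l,\sqrt\gamma\,\partial_ic^l),\partial_lF\big\rangle+\sum_k\int_{E_k}\frac{\partial_i\gamma}{\sqrt\gamma}(F-\kappa*F)\,d\mu .
\end{align*}
We have $S_kg=0$ for $1\le k\le j-3$ and $S_kg=g$ for $k\ge j+2$. Thus the first line is at most $C(K_0+\cM_*)\|g\|_{1,\infty}$, and it contributes at most $CK_*A^2h^\nu$.

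Next, $|\Psi-\check\kappa*\Psi|\le CAh_k\omega_h$ for every $k$. For $k\ge j-2$ this is (\ref{smooth}), and for smaller $k$ the convolution vanishes. In the second line, integrate the first term by parts and transfer the convolutions in the other. The Cauchy--Schwarz inequality over all shells at once, with the definition of $K_1$, bounds the contribution by $C\sqrt{K_*}Ah^\nu\cD_*$.

\step{3}{Conclusion} Inserting these bounds in (\ref{bern2}) gives
\[
(\partial_s+\cL)\cW_j\ge\cD_j^2-\tfrac15\big(\cD_{j-1}^2+\cD_j^2+\cD_{j+1}^2\big)-CK_*A^2 .
\]
Hence $w_j=\sum_{i\ge1}2^{-|i-j|}\cW_i$ satisfies $(\partial_s+\cL)w_j\ge-CK_*A^2$. All the series converge because $u$ is smooth.

From $\Delta_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\Delta_j$ we get $h_j^{-2\nu}|\Delta_ju(s,x)|^2\le C\cW_j$. Also $\|\Delta_0u\|_\infty\le C\|f\|_\infty$. Thus (\ref{max}) and Gronwall's lemma give $A(s)\le Ce^{CK_*(t-s)}\|f\|_{\cC^\nu}$.

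In particular, the functions $u^n$ are uniformly bounded in $C_b^2$. Lemma \ref{approx}(b) and the stopped Dynkin formula give $\E f(X_t)=\lim_n\E u^n(s,X_s)$ for every solution $X$. Uniqueness follows as before. The estimate passes to bounded pointwise limits, and extends to $f\in\cC^\nu$ by mollification.\qed

\subsection{Proof of Theorem \ref{sharp}}\label{p6}

\step{1}{The coefficients} For each $p\ge1$, the series $\sum_k\lambda_k\wedge2^{-p}$ diverges along some arithmetic progression of step $p^2$. We can thus choose successive finite blocks $\Lambda_1,\Lambda_2,\dots$ of integers with two properties. Each $k\in\Lambda_p$ exceeds $0$ and all earlier chosen integers by at least $p^2$. Moreover,
\[
1\le\sum_{k\in\Lambda_p}l_k\le2,\qquad\text{where }l_k=\lambda_k\wedge2^{-p}\text{ on }\Lambda_p .
\]
From now on, indices range over $\Lambda=\bigcup_p\Lambda_p$, and $p(k)$ denotes the block of $k$. We have $\sum l_k=\infty$ and $\sum l_k^2<\infty$.

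The shell $E_k$ has two marks, with jumps $\pm h_k\ee_1$ and rates
\[
R_k^\pm(x_2)=1+\Big(s_k+\epsilon_\pm\frac{l_k}{4s_kh_k}\sin x_2\Big)^2 .
\]
In case (i), take $s_k=1$ and $\epsilon_\pm=1$. In case (ii), take $s_k=2^{p(k)}$ and $\epsilon_\pm=\pm1$. Give each mark the mass $\sup R_k^\pm$, so that $0<\gamma\le1$. There are no other marks.

Assumption $H(q)$ holds for all $q$, because $\sum(h_k^2s_k^2+l_k^2)<\infty$. Direct computation gives $h_k\sqrt{I_k}\le l_k/s_k$. It also gives $m_k=0$ in case (i) and $|m_k|=l_k|\cos x_2|$ in case (ii). So the stated requirements hold. The second coordinate is constant, and the first is then a L\'evy process, so the solution is unique.

\step{2}{A mixed derivative} Fix $t>0$. Started from the origin, the first coordinate at time $t$ is $\sum h_kN_k$. Here the $N_k$ are independent, and $N_k$ is the difference of two independent Poisson variables of mean $t(1+s_k^2)$. Let $\mathbf p$ be the law of this sum on $\mathbb T=\R/\mathbb Z$. Let $U_k$ be the uniform density on $[-h_k,h_k]$, and put $\varrho_k=\mathbf p*U_k$. Define
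\[
\text{(i)}\ \ a_k=\mathbf p*(U_k\operatorname{sgn}),\quad b_k=a_k;\qquad\quad\text{(ii)}\ \ a_k=\varrho_k,\quad b_k=a_k-\mathbf p .
\]

Let $f$ be a smooth $1$-periodic function of $x_1$. At frequency $\zeta$, every $x_2$-derivative of the L\'evy exponent is $O(\zeta^2)$. So $\cP_{0,t}f$ is smooth, and its Fourier series can be differentiated termwise. Since $(R_k^\pm)'(0)=\epsilon_\pm l_k/(2h_k)$, we find
\[
\partial_2\partial_1^{q-1}\cP_{0,t}f(0)=t\,\langle Z,f^{(q)}\rangle,\qquad Z=\sum_kl_kb_k .
\]
The distribution $Z$ annihilates constants. If $\cP_{0,t}$ mapped $C_b^q$ into $W^{q,\infty}$, it would be bounded by the closed graph theorem, and $Z$ would be a finite measure. We show that it is not.

\step{3}{The scales are almost disjoint} We have $|a_k|\le\varrho_k$ and $\|a_k\|_1\ge c_t>0$. The latter is clear in case (ii). In case (i), the Fourier coefficient of $a_k$ at frequency $\pi/h_k$ has modulus
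\[
\frac2\pi\exp\Big(-4t\sum_{i\ge k}\big(1-\cos(\pi h_i/h_k)\big)\Big)\ge\frac2\pi e^{-16t}.
\]

Let $k<n$. Projecting onto $\R/h_k\mathbb Z$ can only increase the overlap $\int\varrho_k\wedge\varrho_n$. The image of $\varrho_k$ is uniform. The image of $\varrho_n$ is the law modulo $h_k$ of
\[
\sum_{k<i\le n}h_iN_i+h_nY,\qquad Y=Y_0+\sum_{i>n}\frac{h_i}{h_n}N_i,
\]
where $Y_0$ is independent and uniform on $[-1,1]$. Since $i-n\ge p(i)^2$ for $i>n$, we have $\E Y^2\le C_t$. Let $f_Y$ be the density of $Y$. The Cauchy--Schwarz inequality with weight $1+y^2$ gives
\[
\int\sqrt{f_Y}\le C_t,\qquad\sum_{m\in\mathbb Z}\sqrt{\mathbb P(N_i=m)}\le C_t2^{p(i)} .
\]
Use $x\wedge y\le\sqrt{xy}$ and the subadditivity of the square root. This yields
\[
\int\varrho_k\wedge\varrho_n\le C_t\sqrt{\frac{h_n}{h_k}}\prod_{k<i\le n}\big(C_t2^{p(i)}\big)\le C_t\prod_{k<i\le n}\big(C_t2^{p(i)-p(i)^2/2}\big).
\]
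The factors tend to zero. So there is $k_0$ such that $\sum_{n\ge k_0,\,n\ne k}\int\varrho_k\wedge\varrho_n\le c_t/4$ for every $k\ge k_0$. Real numbers satisfy $|\sum x_k|\ge\sum|x_k|-2\sum_{k<n}|x_k|\wedge|x_n|$. Hence, for every finitely supported real sequence $(\tau_k)$,
\begin{equation}\label{l1}
\Big\|\sum_{k\ge k_0}\tau_ka_k\Big\|_1\ge\frac{c_t}2\sum_{k\ge k_0}|\tau_k| .
\end{equation}

\step{4}{Conclusion} Each $b_k$ is the convolution of $\mathbf p$ with a signed measure on $[-h_k,h_k]$ of mass zero and total variation at most $2$. Hence $\|b_k*U_n\|_1\le Ch_k/h_n$ for $k>n$. For $k\le n$, we have $\|a_k*U_n-a_k\|_1\le Ch_n/h_k$. In case (ii), also $\mathbf p*U_n=a_n$. Thus, in both cases, there is a real $\tau_n$ such that
\[
\Big\|Z*U_n-\sum_{k<n}l_ka_k-\tau_na_n\Big\|_1\le C .
\]
By (\ref{l1}) and $\sum l_k=\infty$, we get $\|Z*U_n\|_1\to\infty$. So $Z$ is not a finite measure.\qed

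\end{document}
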